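\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\SJR}{\le_{\mathrm{SJT}}}
\newcommand{\nSJR}{\not\le_{\mathrm{SJT}}}
\newcommand{\LRR}{\le_{\mathrm{LR}}}
\newcommand{\leT}{\le_{\mathrm{T}}}
\newcommand{\ltt}{\le_{\mathrm{tt}}}
\newcommand{\cost}{\mathbf{c}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BLR}{\mathrm{BLR}}
\newcommand{\uhr}{\mathbin{\upharpoonright}}
\newcommand{\conv}{\mathord{\downarrow}}
\newcommand{\dive}{\mathord{\uparrow}}
\newcommand{\cat}{{}^\frown}
\newcommand{\RA}{\Rightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
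\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\title{The exact scope of the characterisations of SJT reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greenberg, Nies and Turetsky characterised the relation $A\SJR B$ by benign cost functions when $A$ and $B$ are jump-traceable, and by computability from random sets when $A$ and $B$ are $K$-trivial. We remove all assumptions on $A$ and find the exact assumption on $B$. The characterisation by cost functions, and those by superhigh and by non-weakly Demuth random oracles, hold for all $A$ if and only if $B$ is jump-traceable. This is also equivalent to the sets SJT-below $B$ being closed under join. The remaining three characterisations hold whenever $B$ is jump-traceable and superlow, but can fail when it is jump-traceable and low. We also show that SJT reducibility does not imply LR reducibility.
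\end{abstract}

\maketitle

\section{Introduction}

A lowness property singles out sets of natural numbers that are close to computable. By relativising some of its ingredients and leaving others alone, one can often turn such a property into a preordering weaker than Turing reducibility. Theorems about the property need not survive this passage, because the usual relativisation of their proofs speaks about $A\oplus B$ and $B$, whereas the preordering compares $A$ with $B$. For strong jump traceability, we determine the oracles $B$ for which this distinction matters.

\subsection{SJT reducibility}
By an \emph{order function} we mean a computable, nondecreasing, unbounded function with positive values. A sequence $\langle T_n\rangle$ of finite sets \emph{traces} a partial function $\psi$ if $\psi(n)\in T_n$ for all $n$ in the domain of $\psi$. It is \emph{$h$-bounded} if $|T_n|\le h(n)$ for all $n$, and \emph{$B$-c.e.} if the sets $T_n$ are uniformly c.e.\ in $B$. Let $J^A$ denote the universal $A$-partial computable function. The set $A$ is \emph{jump-traceable} \cite{Nies06} if $J^A$ has a c.e.\ trace bounded by some order function.

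\begin{definition}[{\cite[8.4.37]{NiesBook}}]
We write $A\SJR B$ if $J^A$ has an $h$-bounded $B$-c.e.\ trace for every order function $h$.
\end{definition}

This relation is transitive and is implied by $\leT$. The sets $A\SJR\emptyset$ are the strongly jump-traceable sets of Figueira, Nies and Stephan \cite{FNS}. They are exactly the sets that obey all benign cost functions \cite{GN,DGT}. They are also exactly the sets computed by all Martin-L\"of (ML) random members of any one of several classes \cite{GHN,DGT,GMNT}.

\subsection{The known characterisations}
Greenberg, Nies and Turetsky \cite{GNT} lifted these descriptions to $\SJR$. Fix a left-c.e.\ ML-random set $\Omega$. For an infinite set $R$, let $Z_R$ be the subsequence of $Z$ given by the positions in $R$. The relevant classes are:
\begin{itemize}
\item[$\CC_1$:] the sets that are not weakly Demuth random;
\item[$\CC_2$:] the superhigh sets, those $Y$ with $\emptyset''\ltt Y'$;
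\item[$\CC_3$:] the $\omega$-c.a.\ sets, those $Y$ with $Y\le_{\mathrm{wtt}}\emptyset'$;
\item[$\CC_4$:] the superlow sets, those $Y$ with $Y'\ltt\emptyset'$;
\item[$\CC_5$:] the sets $\Omega_R$ for infinite computable $R$.
\end{itemize}
Weak Demuth randomness, benignity and the notation $A\models_B\cost$ are recalled in Section~\ref{sec:random}.

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{GNT}}]\label{thm:GNT}\leavevmode
\begin{enumerate}
\item For jump-traceable $A$ and $B$, we have $A\SJR B$ if and only if $A\models_B\cost$ for every benign cost function $\cost$.
\item For $K$-trivial $A$ and $B$ and $1\le i\le 5$, we have $A\SJR B$ if and only if $A\leT B\oplus Y$ for every ML-random $Y\in\CC_i$.
\end{enumerate}
\end{theorem}

They deduced that $A\SJR B$ implies $A\oplus B\SJR B$, provided that $A\oplus B$ is jump-traceable. They asked whether the sets SJT-below a jump-traceable set are closed under join \cite[Question 4.3]{GNT}, and whether $\SJR$ implies $\LRR$ \cite[Question 4.4]{GNT}. Here $A\LRR B$ means that every set ML-random relative to $B$ is ML-random relative to $A$. Nies posed the second question again in \cite[Problem 2.2]{Problems}.

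\subsection{The exact scope}
Our first result has no hypothesis on $A$.

\begin{theorem}\label{thm:positive}
Let $B$ be jump-traceable, let $A$ be any set, and let $\CC$ be $\CC_1$ or $\CC_2$. The following are equivalent:
\begin{itemize}
\item[(a)] $A\SJR B$.
\item[(b)] $A\models_B\cost$ for every benign cost function $\cost$.
\item[(c)] $A\leT B\oplus Y$ for every ML-random $Y\in\CC$.
\item[(d)] $A\oplus B\SJR B$.
\end{itemize}
If $B$ is also superlow, then $\CC$ may be any of $\CC_1,\dots,\CC_5$.
\end{theorem}

Every $K$-trivial set is jump-traceable and superlow \cite{Nies05}, so this contains Theorem~\ref{thm:GNT}. It applies to continuum many $B$, and all five classes can be used for every superlow c.e.\ set $B$, since for c.e.\ sets superlowness and jump traceability coincide \cite{Nies06}. Our second result is a converse.

\begin{theorem}\label{thm:converse}
If $B$ is not jump-traceable, then there is a set $A$ such that $A\SJR B$ and $A\oplus B\nSJR B$.
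\end{theorem}

Conditions (b) and (c) pass from $A$ to $A\oplus B$, whatever family of cost functions or class of oracles is used. So if $B$ is not jump-traceable, no condition of either form describes the sets SJT-below $B$. We obtain the following, which in particular answers \cite[Question 4.3]{GNT} affirmatively.

\begin{corollary}\label{cor:exact}
The following are equivalent for a set $B$:
\begin{enumerate}
\item $B$ is jump-traceable.
\item The class $\{A: A\SJR B\}$ is closed under join.
\item For all $A$: $A\SJR B$ iff $A\models_B\cost$ for every benign cost function $\cost$.
\item For all $A$: $A\SJR B$ iff $A\leT B\oplus Y$ for every ML-random $Y\in\CC_1$.
\item For all $A$: $A\SJR B$ iff $A\leT B\oplus Y$ for every ML-random $Y\in\CC_2$.
\end{enumerate}
If $B$ is c.e., the corresponding statements for $\CC_3$, $\CC_4$ and $\CC_5$ can be added to the list.
\end{corollary}

In general those three statements cannot be added: in Theorem~\ref{thm:positive}, ``superlow'' cannot even be weakened to ``low''.

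\begin{theorem}\label{thm:cupping}
There is a low jump-traceable set $B$ such that $\emptyset'\leT B\oplus Y$ for every $\omega$-c.a.\ ML-random set $Y$.
\end{theorem}

Finally, we answer \cite[Question 4.4]{GNT}.

\begin{theorem}\label{thm:LR}\leavevmode
\begin{enumerate}
\item If $B$ is jump-traceable and $A\SJR B$, then $A\oplus B\LRR B$.
\item For every set $C$ there is a set $A\SJR\emptyset'$ with $A\not\LRR C$. Taking $C=\emptyset'$, we see that $\SJR$ does not imply $\LRR$.
\end{enumerate}
\end{theorem}

\subsection{Doing without $K$-triviality}
The proof of Theorem~\ref{thm:GNT}(2) uses $K$-triviality in both directions. In one direction it ensures that $Y$ is random relative to $B$. We instead arrange for $B$ to enumerate a test so sparse that it remains a test after it has been traced. In the other direction it supplies an approximation to the computations $J^A(x)$. We instead use two random oracles, one to locate these computations and the other to certify them. From \cite{GNT} we use one implication without proof, namely (a)$\RA$(b).

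Theorem~\ref{thm:positive} is proved in Section~\ref{sec:random}. Theorem~\ref{thm:converse} and Corollary~\ref{cor:exact} are proved in Section~\ref{sec:converse}, and the last two theorems in Section~\ref{sec:examples}.

\section{Computing with random sets}\label{sec:random}

We assume that $J^X(\langle e,y\rangle)=\Phi^X_e(y)$. For a finite string $\sigma$, the notation $J^\sigma(x)\conv$ means that the computation halts within $|\sigma|$ steps and only queries positions below $|\sigma|$. We use the following standard facts (see \cite[Section 8.4]{NiesBook}).
\begin{itemize}
\item If $B$ is jump-traceable, every $B$-partial computable function has a computably bounded c.e.\ trace.
\item If $A\SJR B$, every $A$-partial computable function has an $h$-bounded $B$-c.e.\ trace, for each order function $h$.
\item If $A\SJR B$ and $B$ is jump-traceable, then $A$ is jump-traceable.
\end{itemize}

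\begin{definition}[{\cite{GN,GNT}}]
A \emph{cost function} is a computable map $\cost(x,s)$ into the nonnegative rationals, nonincreasing in $x$ and nondecreasing in $s$, such that $\lim_s\cost(x,s)$ is finite and tends to $0$ as $x\to\infty$. It is \emph{benign} if from $n$ one can compute a bound on the length of every sequence $x_1<s_1\le x_2<s_2\le\cdots$ with $\cost(x_i,s_i)\ge2^{-n}$ for all $i$.

We write $A\models_B\cost$ if $A$ has a $B$-computable approximation $\langle A_s\rangle$ whose \emph{total cost} $\sum\cost(x_s,s)$ is finite. The sum ranges over those $s$ with $A_s\ne A_{s+1}$, and $x_s$ is the least point of difference.
\end{definition}

A function is $\BLR(B)$ \cite{CS} if it has a $B$-computable approximation with a \emph{computable} bound on the number of changes. It is $\omega$-c.a.\ if it is $\BLR(\emptyset)$, or equivalently, wtt-reducible to $\emptyset'$.

Let $\lambda$ be the uniform measure. A \emph{Demuth test} is a sequence of $\Sigma^0_1$ classes $G_m$ with $\lambda G_m\le2^{-m}$ whose indices are given by an $\omega$-c.a.\ function. A set \emph{passes} a sequence of classes if it belongs to only finitely many of them. It is \emph{weakly Demuth random} if it lies outside $\bigcap_mG_m$ for every Demuth test. An ML-random set passes every uniformly $\Sigma^0_1$ sequence with summable measures.

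The \emph{truncation} at $\delta$ of an effectively open class is obtained by following its enumeration for as long as the measure stays at most $\delta$. It is the whole class if the class has measure at most $\delta$.

\subsection{A proof of (b)$\RA$(c) of Theorem~\ref{thm:positive}}
The reduction below follows the Hirschfeldt--Miller argument, in the form used in \cite[Section 3.1]{GNT}. The new point is that the test is traced.

\begin{proposition}\label{prop:compute}
Suppose that $B$ is jump-traceable and that $A\models_B\cost$ for every benign $\cost$. If $Y$ is ML-random but not weakly Demuth random, then $A\leT B\oplus Y$.
\end{proposition}

\begin{proof}
Let $\langle G_m\rangle$ be a Demuth test with $Y\in\bigcap_mG_m$, and let $\langle T_y\rangle$ be a c.e.\ trace of $J^B$ bounded by an order function $g$. Choose a computable function $m(n)$ such that
\[
2^{-m(n)}\sum_{e\le n}\ \sum_{j<2^{n+1}}g(\langle e,\langle n,j\rangle\rangle)\le2^{-n}.
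\]
Let $q(n,s)$ be a computable approximation to the index of $G_{m(n)}$, with a computable bound on the number of changes. Let $U_{n,s}$ be the $\Sigma^0_1$ class with index $q(n,s)$, truncated at $2^{-m(n)}$. Thus $U_{n,s}=G_{m(n)}$ for large $s$.

Let $f(n,s)$ be the largest $t\le s$ such that either $t\le n$, or $q(k,t)\neq q(k,t-1)$ for some $k\le n$. Then $f$ is nondecreasing in both variables, $\min(n,s)\le f(n,s)\le s$, and the number of values of $f(n,\cdot)$ is computably bounded. Put
\[
\cost(x,s)=\max\bigl(\{0\}\cup\{2^{-n}: x<f(n,s)\}\bigr).
\]
This is a cost function. If $x_1<s_1\le x_2<s_2\le\cdots$ and $\cost(x_i,s_i)\ge2^{-n}$ for all $i$, then $f(n,s_i)\le x_{i+1}<f(n,s_{i+1})$. Hence $\cost$ is benign.

Take a $B$-computable approximation $\langle A_s\rangle$ of $A$ with finite total cost. By making it constant on an initial segment of stages, we may assume that the total cost is at most $1$. Call $t$ an \emph{$n$-stage} if $A_t$ and $A_{t+1}$ differ below $f(n+1,t)$. There are at most $2^{n+1}$ such stages. Fix $e$ such that $\Phi^B_e(\langle n,j\rangle)=q(n,t)$ whenever $t$ is the $j$th $n$-stage, counting from $0$.

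For $n\ge e$, let $O_n$ be the union of the truncations at $2^{-m(n)}$ of all $\Sigma^0_1$ classes with an index in $\bigcup_{j<2^{n+1}}T_{\langle e,\langle n,j\rangle\rangle}$. These classes are uniformly $\Sigma^0_1$ without any oracle, and $\lambda O_n\le2^{-n}$. Since $Y$ is ML-random, there is $n_0$ such that
\begin{equation}\label{eq:avoid}
Y\notin U_{n,t}\quad\text{whenever $n\ge n_0$ and $t$ is an $n$-stage.}
\end{equation}

Let $x\ge\lim_sf(n_0,s)$. Using $Y$, search for $s>x$ such that, for every $n$ with $f(n,s)\le x$, the enumeration of $U_{n,s}$ covers $Y$ within $s$ steps. Only numbers $n\le x$ are involved, so the search succeeds. We claim that $A(x)=A_s(x)$, a value which $B$ can compute.

Otherwise $A_t(x)\ne A_{t+1}(x)$ for some $t\ge s$. Let $n$ be greatest with $f(n,t)\le x$. Then $n\ge n_0$, and $t$ is an $n$-stage. Since $f(n,s)\le f(n,t)\le x<s$, we have $Y\in U_{n,s}$ and $q(n,s)=q(n,t)$. This contradicts \eqref{eq:avoid}.
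\end{proof}

\subsection{A test for pairs of oracles}
In this subsection $B$ is arbitrary.

\begin{definition}
A \emph{$B$-test} is a sequence of clopen classes $C_n$ with $\lambda C_n\le2^{-n}$ whose canonical indices are given by a $\BLR(B)$ function.
\end{definition}

Let $G$ be a $\Sigma^0_1(B)$ class with clopen approximations $G[t]$, and let $\varepsilon>0$ be rational. If $t$ is the least stage at which $\lfloor\lambda G[t]/\varepsilon\rfloor$ attains its maximum, then $\lambda(G\setminus G[t])\le\varepsilon$. The oracle $B$ approximates this stage with at most $1/\varepsilon$ changes. This yields the following standard reduction of the $\mathrm{Demuth}_{\mathrm{BLR}}$ tests of \cite{BDGNT} to clopen ones.

\begin{lemma}\label{lem:clopen}
Let $G_m$ be $\Sigma^0_1(B)$ classes with $\lambda G_m\le2^{-m}$, whose indices are given by a $\BLR(B)$ function. There is a $B$-test such that every set passing it passes $\langle G_m\rangle$.
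\end{lemma}

\begin{proof}
Choose a $\BLR(B)$ function $t(m,n)\ge n$ with $\lambda(G_m\setminus G_m[t(m,n)])\le4^{-n}$. Let
\[
D_n=G_n[t(n,n)]\cup\bigcup_{m<n}\bigl(G_m[t(m,n)]\setminus G_m[t(m,n-1)]\bigr).
\]
Then $\lambda D_n\le2^{-n}+n4^{1-n}\le3\cdot2^{-n}$ and $G_m\subseteq\bigcup_{n\ge m}D_n$. Take $C_n=D_{n+2}$.
\end{proof}

The next proposition adapts a test of Nies \cite[Theorem 3.2]{Nies12}, which is also used in \cite[Section 3.2]{GNT}. Those tests depend on the set being traced. Ours does not, and this is why no hypothesis on $A$ will be needed.

\begin{proposition}\label{prop:pairs}
For every set $B$ and order function $h$, there is a $B$-test such that whenever $Y_0\oplus Y_1$ passes it:
\begin{enumerate}
\item $Y_0\oplus Y_1$ is ML-random relative to $B$;
\item if $X\leT B\oplus Y_0$ and $X\leT B\oplus Y_1$, then $J^X$ has an $h$-bounded $B$-c.e.\ trace.
\end{enumerate}
\end{proposition}

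\begin{proof}
List all pairs $(\Gamma_e,\Delta_e)$ of Turing functionals relative to $B$. We view their outputs as finite or infinite binary sequences. For a string $\zeta$, let $\Gamma_e^\zeta$ be the output produced within $|\zeta|$ steps. Put
\[
\delta_m=4^{-m-1},\qquad I_m=\{x: 1/\delta_m\le h(x)<1/\delta_{m+1}\}.
\]
The sets $I_m$ are finite and cover almost all numbers. Let
\[
P_{e,x}[t]=\{Z: J^{\Gamma_e^{Z\uhr t}}(x)\conv\},\qquad P_{e,x}=\bigcup_tP_{e,x}[t],\qquad S_{e,\sigma}=\{Z:\sigma\preceq\Delta_e^Z\}.
\]
There is a $\BLR(B)$ function $t(m)$ such that for all $e<m$ the class
\[
L_{e,m}=\bigcup_{x\in I_m}\bigl(P_{e,x}\setminus P_{e,x}[t(m)]\bigr)
\]
has measure at most $\delta_m$. Let $G_m$ consist of component $m+1$ of the universal ML-test relative to $B$, together with all $Z_0\oplus Z_1$ such that, for some $e<m$, either
\begin{itemize}
\item $Z_0\in L_{e,m}$, or
\item $Z_1$ is in the truncation of $S_{e,\sigma}$ at $\delta_m$, where $\sigma=\Gamma_e^{Z_0\uhr t(m)}$.
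\end{itemize}
A $\Sigma^0_1(B)$ index of $G_m$ can be computed from $m$ and $t(m)$. By Fubini's theorem, $\lambda G_m\le2^{-m-1}+2m\delta_m\le2^{-m}$. Take the $B$-test given by Lemma~\ref{lem:clopen}.

Suppose that $Y_0\oplus Y_1$ passes it. Then (1) is immediate. For (2), fix $e$ with $X=\Gamma_e^{Y_0}=\Delta_e^{Y_1}$. For $x\in I_m$ let
\[
T_x=\bigl\{v:\lambda\{Z: J^{\Delta_e^Z}(x)\conv=v\}>\delta_m\bigr\}.
\]
These sets are uniformly $B$-c.e., and $|T_x|\le1/\delta_m\le h(x)$.

Consider $m>e$ with $Y_0\oplus Y_1\notin G_m$, and $x\in I_m$ with $J^X(x)\conv$. Let $\sigma=\Gamma_e^{Y_0\uhr t(m)}$, an initial segment of $X$. Since $Y_0\notin L_{e,m}$, we have $J^\sigma(x)\conv$. The set $Y_1$ lies in $S_{e,\sigma}$ but not in its truncation, so $\lambda S_{e,\sigma}>\delta_m$. Hence $J^X(x)\in T_x$. A finite modification of $\langle T_x\rangle$ is the required trace.
\end{proof}

\subsection{Passing the test}
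We now find suitable pairs in the classes $\CC_i$. We use two known results.
\begin{itemize}
\item Every Demuth test is passed by some superlow set \cite[Section 4]{Nies12}.
\item $\emptyset'\le_{\mathrm{wtt}}\Omega$; see \cite{CN} and \cite[Section 3.2]{NiesBook}.
\end{itemize}

\begin{lemma}\label{lem:pass}
Let $B$ be jump-traceable and let $\langle C_n\rangle$ be a $B$-test.
\begin{enumerate}
\item The test is passed by some $Y_0\oplus Y_1$ with $Y_0,Y_1\in\CC_2$.
\item If $B$ is also superlow, the same holds for $\CC_4$ and for $\CC_5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\ell(n)$ be least such that membership in $C_n$ depends only on the first $\ell(n)$ bits. This function is $\BLR(B)$. The $j$th value taken by its approximation at $n$ is a $B$-partial computable function of $(n,j)$, and so has a computably bounded c.e.\ trace. Taking the maximum of the traced values, for $j$ up to the bound on the number of changes, we get an $\omega$-c.a.\ upper bound for $\ell$. So there is a strictly increasing $\omega$-c.a.\ function $k$ with $k(i)\ge\ell(n)$ whenever $n\le4i+3$.

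Let $\mu$ be the measure under which bits $2k(i)$ and $2k(i)+1$ both equal $\emptyset''(i)$ for each $i$, and all other bits are independent fair coins. At most $n/2$ of the fixed bits lie below $\ell(n)$. Hence $\mu C_n\le2^{n/2}\lambda C_n\le2^{-n/2}$. By the Borel--Cantelli lemma, some $Y_0\oplus Y_1$ passes the test and satisfies $Y_0(k(i))=Y_1(k(i))=\emptyset''(i)$ for all $i$.

Let $k_s$ be an approximation witnessing that $k$ is $\omega$-c.a., and let $Y$ be $Y_0$ or $Y_1$. The value $\emptyset''(i)$ is determined by $Y(k_0(i))$ and the number of changes of $Y(k_s(i))$. This number is computably bounded, and ``there are at least $j$ changes'' is a $\Sigma^0_1(Y)$ statement. So $\emptyset''\ltt Y'$.

(2) Under these assumptions every $\BLR(B)$ function is $\omega$-c.a.\ \cite{CS}. Indeed, trace the successive values of its approximation as above. A computable list of questions to $B'$ determines the number of changes, and the position of the final value in the enumeration of the trace. Now use $B'\ltt\emptyset'$.

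Thus $\langle C_n\rangle$ is a Demuth test. It is passed by a superlow set, both halves of which are superlow. This settles the case of $\CC_4$.

For $\CC_5$, fix a functional $\Theta$ and a strictly increasing computable function $u$ such that $\Theta^{\Omega\uhr u(n)}(n)$ is the canonical index of $C_n$. Let $R=\{u(2j+2): j\in\NN\}$, so that $R$ has at most $n/2$ elements below $u(n)$. Let $O_n$ be the class of those $Z$ for which $\Theta^{Z\uhr u(n)}(n)$ halts (after any number of steps) with the index of a clopen class of measure at most $2^{-n}$ that contains $Z_R$.

The classes $O_n$ are uniformly $\Sigma^0_1$. Conditioning on $Z\uhr u(n)$ determines the clopen class and fixes at most $n/2$ bits of $Z_R$, so $\lambda O_n\le2^{-n/2}$. Hence $\Omega$ passes $\langle O_n\rangle$, which means that $\Omega_R$ passes $\langle C_n\rangle$. Finally, $\Omega_R=\Omega_{R_0}\oplus\Omega_{R_1}$, where $R_0$ and $R_1$ consist of alternate elements of $R$.
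\end{proof}

\subsection{A proof of Theorem~\ref{thm:positive}}
(a)$\RA$(b). Since $B$ is jump-traceable and $A\SJR B$, the set $A$ is jump-traceable. So Theorem~\ref{thm:GNT}(1) applies.

(b)$\RA$(c). All five classes are contained in $\CC_1$. For $\CC_2$ this is a theorem of Ku\v{c}era and Nies \cite[Corollary 3.6]{KN}. The members of $\CC_4$ and $\CC_5$ are $\omega$-c.a., and an $\omega$-c.a.\ set $Y$ lies in every component of the Demuth test $\langle[Y\uhr m]\rangle$. Now apply Proposition~\ref{prop:compute}.

(c)$\RA$(d). Given an order function $h$, take the test of Proposition~\ref{prop:pairs}. Since $\CC_2\subseteq\CC_1$ and $\CC_4\subseteq\CC_3$, Lemma~\ref{lem:pass} provides $Y_0,Y_1\in\CC$ whose join passes it. Both are ML-random, so by (c) both $B\oplus Y_0$ and $B\oplus Y_1$ compute $A\oplus B$. Hence $J^{A\oplus B}$ has an $h$-bounded $B$-c.e.\ trace.

(d)$\RA$(a). This holds because $A\leT A\oplus B$. \qed

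\section{Oracles that are not jump-traceable}\label{sec:converse}

In this section we prove Theorem~\ref{thm:converse}. Fix $B$ that is not jump-traceable, and write $u_x=J^B(x)$ when this is defined. Since $\SJR$ is invariant under Turing equivalence, we may build $A$ as an element of $\NN^\NN$. Strings in this section are strings of natural numbers.

\subsection{Discussion}
For each $x$, a \emph{worker} places $u_x$ as a marker at some position of $A$. The oracle $A\oplus B$ can recognise the marker, and so compute its position. Whenever this position appears in a trace, the worker withdraws the marker and places it further along.

Withdrawing a marker destroys computations $J^A(z)$ that we may already have traced. To prevent this from happening repeatedly for the same $z$, we switch to a string on which the same inputs $z$ converge, and keep that string. We always use the first such string that can be found, a choice which does not depend on $B$. This string may itself carry $u_x$ at the position of the marker, in which case the worker has failed. But then $u_x$ has a short description that does not use $B$. If almost all workers fail, $B$ is jump-traceable.

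\subsection{The construction}
For a string $\beta$ and a finite set $F$, let $E(\beta,F)$ be the first proper extension $\gamma$ of $\beta$, in a fixed effective listing of strings, such that $J^\gamma(z)\conv$ for all $z\in F$. The function $E$ is partial computable.

Let $\langle\varphi_i\rangle$ be an effective list of partial computable functions that includes all total ones, and in which each function is total or has finite domain. (Let $\varphi_i(k)$ converge only after all smaller inputs have.)

Let $V_k$ consist of the first $k+1$ elements enumerated into the $k$th component of the $e$th uniformly $B$-c.e.\ sequence, for all $e\le k$. Then $|V_k|\le(k+1)^2$, and every $B$-c.e.\ trace bounded by $k+1$ has its $k$th component contained in $V_k$ for almost all $k$.

At each stage, worker $x$ has
\begin{itemize}
\item a \emph{base} $\beta_x$, which is a string;
\item a \emph{record} $r_x$, which is a finite sequence of finite sets;
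\item a \emph{status}, which is \emph{waiting}, \emph{live} or \emph{spoiled}.
\end{itemize}
The \emph{node} of worker $x$ is $\eta_x=(r_0,\dots,r_{x-1})$. We fix an effective coding $\eta\mapsto\#\eta$ of nodes by numbers, in which a node has a larger code than its proper initial segments. The \emph{rank} $\rho_x$ is the number of live workers $y<x$. At stage $s$, let $N_x$ be the maximum of $\#\eta_x$ and all values $\varphi_i(k)$, for $i\le\rho_x$ and $k\le\#\eta_x$, that have converged by stage $s$. Note that $N_x\le N_{x+1}$.

To \emph{initialise} worker $x$ is to declare it waiting, to empty its record, and to set
\[
\beta_x=\begin{cases}\beta_{x-1}\cat u_{x-1}&\text{if worker $x-1$ is live,}\\ \beta_{x-1}\cat 0&\text{otherwise.}\end{cases}
\]
For $x=0$ we use the empty string. We begin by initialising all workers in increasing order. It will always be the case that $\beta_x\prec\beta_{x+1}$.

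At stage $s$, let $\alpha=\beta_{s+1}$. A worker $x\le s$ \emph{requires attention} if one of the following holds:
\begin{itemize}
\item[(i)] for some $z<N_x$ we have $J^\alpha(z)\conv$ but $J^{\beta_x}(z)\dive$;
\item[(ii)] it is waiting, and $J^B(x)$ has converged by stage $s$;
\item[(iii)] it is live, and $|\beta_x|$ has entered $V_{\#\eta_x}$ by stage $s$.
\end{itemize}
The least such worker $x$, if there is one, \emph{moves} as follows. Let
\[
F=\{z<N_{x+1}: J^\alpha(z)\conv\}\quad\text{and}\quad\gamma=E(\beta_x,F).
\]
The string $\gamma$ exists, because $\alpha$ is a candidate in the search. If (ii) holds, the worker becomes live. If it was already live and $\beta_x\cat u_x\preceq\gamma$, it becomes spoiled. Otherwise its status is unchanged. We then replace $\beta_x$ by $\gamma$, append $F$ to $r_x$, and initialise all workers $y>x$ in increasing order.

This completes the construction, which is computable in $B$.

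\subsection{Verification}
The node $\eta_x$ changes exactly when a worker $y<x$ moves, and then $(|r_0|,\dots,|r_{x-1}|)$ increases lexicographically. So the stages at which $\eta_x$ equals a given node $\eta$ form an interval, which we call the \emph{run} of $\eta$. During this run $\rho_x$ is constant, $N_x$ is nondecreasing and bounded, and $\beta_x$ can only be extended.

\begin{claim}\label{cl:finite}
If $N_x\le N$ throughout the run of $\eta=\eta_x$, then worker $x$ moves at most $N+1+(\#\eta+1)^2$ times during this run.
\end{claim}

\begin{proof}
A move for reason (i) makes a new $z<N$ converge on $\beta_x$, since $z\in F$. There is at most one move for reason (ii). Every move lengthens $\beta_x$, so different moves for reason (iii) use different elements of $V_{\#\eta}$.
\end{proof}

By induction, each worker has a final run and a final state, and eventually stops requiring attention. Let $A$ be the union of the final bases. By (i),
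\begin{equation}\label{eq:final}
\text{if $J^A(z)\conv$ and $z<N_x$, then $J^{\beta_x}(z)\conv$,}
\end{equation}
where $N_x$ and $\beta_x$ have their final values.

\begin{claim}\label{cl:live}
Infinitely many workers are live in their final state.
\end{claim}

\begin{proof}
Suppose that no worker $x\ge x_0$ is finally live. Then all these workers have the same final rank $\rho$. Since each $\varphi_i$ is total or has finite domain, there is a computable function $N^*$ with $N^*(k)\ge k$ and $N^*(k)\ge\varphi_i(k')$ whenever $i\le\rho+1$, $k'\le k$ and $\varphi_i(k')\conv$.

Consider the final run of a worker $x\ge x_0$. Throughout this run $\rho_x=\rho$ and $\rho_{x+1}\le\rho+1$. By Claim~\ref{cl:finite}, the number of moves of worker $x$ is bounded by a computable function of $\#\eta_x$. Each move appends to $r_x$ a subset of $[0,N^*(\#\eta_{x+1}))$, where $\eta_{x+1}$ is the node just before the move. So from $\eta_x$ we can compute, without $B$, a finite set of nodes containing every value that $\eta_{x+1}$ takes during the run. Starting from the final $\eta_{x_0}$ and recursing, we obtain a computable sequence of finite sets $L_x$, given by canonical indices, such that $\eta_{x+1}\in L_x$ throughout the final run of worker $x$.

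During this run, the current base $\beta_x$ can also be computed from the current node $\eta_{x+1}$ without $B$. Start with the base that worker $x_0$ had at the beginning of its final run. Apply $E(\cdot,F)$ for the successive entries $F$ of $r_{x_0}$, and append $0$. Do the same with $r_{x_0+1}$, and continue until the entries of $r_x$ have been applied. Appending $0$ is correct because none of the workers $x_0,\dots,x-1$ is finally live.

Now let $x\ge x_0$ with $J^B(x)\conv$. By (ii), worker $x$ is not finally waiting, so it is spoiled by some move in its final run. If that move replaces $\beta$ by $\gamma$, then $u_x=\gamma(|\beta|)$. Both strings can be computed from the value of $\eta_{x+1}$ just after the move. So there is a single partial computable function $\theta$ such that $J^B(x)\in\{\theta(\eta):\eta\in L_x\}$ for all such $x$. Thus $B$ is jump-traceable, a contradiction.
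\end{proof}

\begin{claim}
$A\oplus B\nSJR B$.
\end{claim}

\begin{proof}
Define an $A\oplus B$-partial computable function $\psi$ as follows. Given a node $\eta$ of length $x$, search for the first stage in the run of $\eta$ at which worker $x$ is live and $\beta_x\cat u_x\prec A$. Let $\psi(\#\eta)$ be the length of $\beta_x$ at that stage.

Suppose that worker $x$ is finally live, with final node $\eta$ and final base $\beta$. Then $\beta\cat u_x\prec A$. Any earlier base $\beta'$ that it held while live in this run was replaced by an initial segment of $A$ without spoiling the worker, so $\beta'\cat u_x\not\prec A$. Hence $\psi(\#\eta)=|\beta|$. By (iii), $|\beta|\notin V_{\#\eta}$.

By Claim~\ref{cl:live}, there are infinitely many $k$ with $\psi(k)\conv\notin V_k$. So $\psi$ has no $B$-c.e.\ trace bounded by $k+1$.
\end{proof}

\begin{claim}
$A\SJR B$.
\end{claim}

\begin{proof}
Let $h$ be an order function. Choose a strictly increasing computable function $H$ with $h(H(k))\ge2(k+1)$ for all $k$. Then for each $z$ there are at most $h(z)/2$ numbers $k$ with $H(k)\le z$. Say $H=\varphi_i$. By Claim~\ref{cl:live} there are $x_0$ and $s_0$ such that, from stage $s_0$ on, $\eta_{x_0}$ is constant and $\rho_{x_0}\ge i$. It suffices to trace $J^A(z)$ for $z\ge H(\#\eta_{x_0})$.

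At the beginning of each stage $s\ge s_0$, find the least $x$ with $z<H(\#\eta_x)$. Note that $x>x_0$. If $z<N_x$ and $J^{\beta_x}(z)\conv$, enumerate this value into $T_z$ and \emph{charge} it to the node $\eta_{x-1}$. The sets $T_z$ are uniformly $B$-c.e. For fixed $z$ the number $x$ eventually stabilises, and since $\rho_x\ge i$, eventually $N_x\ge H(\#\eta_x)>z$. By \eqref{eq:final}, $J^A(z)\in T_z$ if it is defined.

A charged node $\eta$ satisfies $H(\#\eta)\le z$, so at most $h(z)/2$ nodes are charged. It remains to show that at most two different values are charged to each.

Let $\eta$ have length $x-1$. All charges to $\eta$ occur during its run and have the form $J^{\beta_x}(z)$. Suppose that the first occurs at stage $s$. For as long as the run continues and worker $x-1$ does not move, $\beta_x$ is only extended, so no new value appears. Suppose that worker $x-1$ then moves during the run. At that moment $\eta_x$ is as it was at stage $s$, so $z<N_x$ still holds. Also $J^\alpha(z)\conv$, since $\beta_x\preceq\alpha$. Therefore $z$ belongs to the set $F$ used in this move, and $J^{\beta_{x-1}}(z)\conv$ after it. For the rest of the run of $\eta$, the string $\beta_{x-1}$ is only extended, and $\beta_x$ extends it. So at most one further value is charged to $\eta$.
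\end{proof}

This completes the proof of Theorem~\ref{thm:converse}.

\subsection{A proof of Corollary~\ref{cor:exact}}
By Theorem~\ref{thm:positive}, (1) implies (3), (4) and (5). Clearly (4) implies (2).

Each of (2)--(5) implies that $A\oplus B\SJR B$ whenever $A\SJR B$, and so does the analogue of (4) for any other class. For (3), replace an approximation $\langle A_s\rangle$ by $\langle A_s\oplus B\rangle$, which does not increase the total cost. The other cases are immediate. By Theorem~\ref{thm:converse}, each of these statements therefore implies (1).

The last assertion follows from Theorem~\ref{thm:positive}, since a jump-traceable c.e.\ set is superlow \cite{Nies06}. \qed

\section{Superlowness and LR reducibility}\label{sec:examples}

\subsection{A proof of Theorem~\ref{thm:cupping}}
We use the method of Posner and Robinson \cite{PR}. Randomness allows us to bound the amount of information added at each step.

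Let $\langle Y_i\rangle$ be a uniformly $\emptyset'$-computable list of sets that includes all $\omega$-c.a.\ sets. Define
\[
d(0)=0,\qquad L(x)=d(x)+x,\qquad d(x+1)=d(x)+(x+1)L(x)+2.
\]
We build $B=\bigcup_x\tau_x\in\NN^\NN$, starting with the empty string $\tau_0$. With $E$ as in Section~\ref{sec:converse}, step $x$ has two cases.
\begin{itemize}
\item[(I)] If $\gamma=E(\tau_x,\{x\})$ is defined, let $\tau_{x+1}=\gamma\cat\emptyset'(x)$.
\item[(II)] Otherwise let $\tau_{x+1}=\tau_x\cat w\cat\emptyset'(x)$, where the number $w$ codes the tuple $(Y_0\uhr L(x),\dots,Y_x\uhr L(x))$.
\end{itemize}
Then $B\leT\emptyset'$. Given $\tau_x$, we can compute $\tau_{x+1}$ from $(x+1)L(x)+2$ bits of advice. So $\tau_x$ is obtained by a fixed partial computable function from $x$ and a binary string of length $d(x)$.

If $J^B(x)\conv$, then case (I) applies at step $x$, and $J^B(x)=J^\gamma(x)$ can be computed from $x$ and $\tau_x$. Hence $J^B$ has a c.e.\ trace bounded by $2^{d(x)}$. Jump-traceable sets are $\mathrm{GL}_1$ \cite[8.4.3]{NiesBook}, so $B$ is low.

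Suppose that $Y_i$ is ML-random. Call a step $x\ge i$ \emph{marked} if $B(|\tau_x|)$ codes a tuple whose $i$th entry is $Y_i\uhr L(x)$. Every step $x\ge i$ in case (II) is marked. If a marked step is in case (I), then $Y_i\uhr L(x)$ can be computed from $i$, $x$ and $\tau_x$, so
\[
K(Y_i\uhr L(x))\le d(x)+O(\log x)=L(x)-x+O(\log x).
\]
This happens for only finitely many $x$. Thus for large $x$, given $\tau_x$, the oracle $B\oplus Y_i$ can tell which case applies, and so can find $\tau_{x+1}$ and read off $\emptyset'(x)$. Hence $\emptyset'\leT B\oplus Y_i$. \qed

\smallskip
For this $B$, the set $A=\emptyset'$ satisfies (c) of Theorem~\ref{thm:positive} for $\CC_3$, $\CC_4$ and $\CC_5$. It does not satisfy (a), because $\emptyset'$ is not jump-traceable.

\subsection{A proof of Theorem~\ref{thm:LR}(1)}
By Proposition~\ref{prop:pairs} and Lemma~\ref{lem:pass}, there are superhigh sets $Y_0,Y_1$ whose join is ML-random relative to $B$. By Theorem~\ref{thm:positive}, both $B\oplus Y_0$ and $B\oplus Y_1$ compute $A$. By van Lambalgen's theorem relative to $B$, the set $Y_1$ is ML-random relative to $B\oplus Y_0$, and hence relative to $A\oplus B$.

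A set that is computable from some set ML-random relative to it is low for ML-randomness \cite{HNS,Nies05}. Relativising this theorem to $B$ gives $A\oplus B\LRR B$. \qed

\subsection{A proof of Theorem~\ref{thm:LR}(2)}
Kjos-Hanssen, Miller and Solomon \cite{KMS} showed that $A\LRR C$ if and only if $K^C\le K^A+O(1)$.

A \emph{request} is a pair $(y,q)$, where $y\in\NN$ and the \emph{weight} $q$ is a nonnegative rational. We build $A$ as an infinite sequence of requests of total weight at most $1$, coded as an element of $\NN^\NN$. By the machine existence theorem, $q=O(2^{-K^A(y)})$ for the requests $(y,q)$ in $A$. So to get $A\not\LRR C$, it suffices to include, for each $i$, a request with
\begin{equation}\label{eq:LR}
q\ge(i+1)2^{-K^C(y)}.
\end{equation}

Let $\tau$ be a finite sequence of requests and $\delta$ a positive rational. A sequence \emph{satisfies} $(\tau,\delta)$ if it extends $\tau$ by requests of total weight at most $\delta$. The pair $(\tau,\delta)$ \emph{decides} $z$ if either $J^\tau(z)\conv$, or $J^\gamma(z)\dive$ for every $\gamma$ that satisfies it.

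\begin{lemma}\label{lem:decide}
Given $\tau$, $\varepsilon$ and $N$, let $\delta=\varepsilon/(N+1)$. Using $\emptyset'$ we can find $\gamma$ such that $(\gamma,\delta)$ decides all $z<N$, and every sequence satisfying $(\gamma,\delta)$ satisfies $(\tau,\varepsilon)$.
\end{lemma}

\begin{proof}
Start with $\gamma=\tau$. While some $z<N$ is undecided, replace $\gamma$ by a finite sequence that satisfies $(\gamma,\delta)$ and makes $z$ converge. This happens at most $N$ times.
\end{proof}

\subsubsection*{The tree}
Fix a positive, increasing function $D\leT\emptyset'$ that dominates every computable function. Using $\emptyset'$, we define finite sets $\PP_i$ of sequences and parameters $p_i,\delta_i,N_i$ such that $|\PP_i|\le p_i$, $N_i\ge D(p_i)$, and $(\tau,\delta_i)$ decides all $z<N_i$ for each $\tau\in\PP_i$. Let $p_0=1$ and $N_0=D(1)$. Obtain $\delta_0$ and the single member of $\PP_0$ by applying Lemma~\ref{lem:decide} to the empty sequence, $1$ and $N_0$.

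Given level $i$, put
\begin{gather*}
k=\lceil4(i+1)/\delta_i\rceil,\qquad N'=\max(N_i,D(kp_i)),\qquad M=2N',\qquad \varepsilon=\delta_i/(2M),\\
p_{i+1}=kMp_i,\qquad N_{i+1}=\max(N'+1,D(p_{i+1})),\qquad\delta_{i+1}=\varepsilon/(N_{i+1}+1).
\end{gather*}
For each $\tau\in\PP_i$, let $\sigma_0=\tau$ and carry out $M$ rounds.

In round $j<M$, take $k2^{N_{i+1}}$ numbers $y$ not used before. For each of them, apply Lemma~\ref{lem:decide} to $\sigma_j\cat(y,\varepsilon)$, $\varepsilon$ and $N_{i+1}$, obtaining $\gamma_y$. By the pigeonhole principle, we can choose $k$ of the $\gamma_y$ on which exactly the same $z<N_{i+1}$ converge. These are the \emph{candidates} of round $j$. Let $\sigma_{j+1}$ be the first of them.

Call round $j$ \emph{quiet} if the same $z<N'$ converge on $\sigma_j$ and on $\sigma_{j+1}$. At least $M-N'=M/2$ rounds are quiet. The \emph{children} of $\tau$ are the candidates of the quiet rounds, and $\PP_{i+1}$ consists of all children of members of $\PP_i$. Since $2\varepsilon M=\delta_i$, if $\gamma$ is a child of $\tau$ then every sequence satisfying $(\gamma,\delta_{i+1})$ satisfies $(\tau,\delta_i)$.

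\subsubsection*{The path}
Let $\tau_0$ be the member of $\PP_0$. Each $\tau_i\in\PP_i$ has at least $kM/2$ children $\gamma_y$, with distinct numbers $y$. As $\sum_y2^{-K^C(y)}\le1$, one of them has $2^{-K^C(y)}\le2/(kM)$. Let $\tau_{i+1}$ be such a child. Its request $(y,\varepsilon)$ satisfies \eqref{eq:LR}, because $\varepsilon kM/2=k\delta_i/4\ge i+1$. The sequence $A=\bigcup_i\tau_i$ satisfies every $(\tau_i,\delta_i)$, so its total weight is at most $1$. Hence $A\not\LRR C$.

\subsubsection*{The trace}
For $N_i\le z<N_{i+1}$, let $T_z=\{J^\gamma(z):\gamma\in\PP_{i+1}\text{ and }J^\gamma(z)\conv\}$. These sets are uniformly $\emptyset'$-computable. They trace $J^A$ on all $z\ge N_0$, because $(\tau_{i+1},\delta_{i+1})$ decides $z$. We count the values contributed by the children of one $\tau\in\PP_i$.

Suppose that $z<N'$ and that $z$ converges on a candidate of a quiet round $j$. Then it converges on $\sigma_{j+1}$, and hence on $\sigma_j$. So the value is $J^{\sigma_M}(z)$. Thus $|T_z|\le p_i$, and in this case $D(p_i)\le z$.

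Suppose that $z\ge N'$, and let $j$ be the first round, if any, in which $z$ converges on a candidate. Then $z$ converges on $\sigma_{j+1}$, which all later candidates extend. So only the $k$ values from round $j$ can occur. Thus $|T_z|\le kp_i$, and in this case $D(kp_i)\le z$.

In both cases $|T_z|\le\max\{p: D(p)\le z\}$. For any order function $h$, the function $D$ dominates $p\mapsto\min\{z: h(z)\ge p\}$, so $|T_z|\le h(z)$ for almost all $z$. A finite modification of $\langle T_z\rangle$ is an $h$-bounded trace of $J^A$. Therefore $A\SJR\emptyset'$. \qed

\section{Concluding remarks and open questions}

\subsection{The classes of $\omega$-c.a.\ oracles}
For $\CC_3$, $\CC_4$ and $\CC_5$ we have found the exact scope of the characterisation only among the c.e.\ sets $B$. In general it includes all superlow jump-traceable sets, and it is a proper subclass of the jump-traceable sets. Superlowness was used only to pass $B$-tests, in Lemma~\ref{lem:pass}(2).

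\begin{question}
Suppose that $B$ is jump-traceable and that the characterisation by $\CC_3$ holds for all $A$. Must every $B$-test be passed by an $\omega$-c.a.\ set?
\end{question}

\subsection{Relationship with LR reducibility}
Ng \cite{Ng} showed that there are continuum many sets SJT-below $\emptyset'$. Theorem~\ref{thm:LR}(2) strengthens this, since every countable class has an upper bound for $\LRR$. We do not know whether the hypothesis of Theorem~\ref{thm:LR}(1) is necessary for the weaker conclusion $A\LRR B$.

\begin{question}
If $B$ is not jump-traceable, is there a set $A\SJR B$ with $A\not\LRR B$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Problems} G.~Barmpalias, S.~Gao, J.~He, T.~Kihara, A.~Nies, T.~Slaman, C.-M.~Tran, D.~Turetsky, P.~Welch, L.~Yu and H.~Zhang. Open problems in mathematical logic. arXiv:2608.26628, 2026.

\bibitem{BDGNT} L.~Bienvenu, R.~Downey, N.~Greenberg, A.~Nies and D.~Turetsky. Characterizing lowness for Demuth randomness. \emph{J. Symb. Log.} 79 (2014).

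\bibitem{CN} C.~Calude and A.~Nies. Chaitin $\Omega$ numbers and strong reducibilities. \emph{J. UCS} 3 (1997).

\bibitem{CS} J.~Cole and S.~Simpson. Mass problems and hyperarithmeticity. \emph{J. Math. Log.} 7 (2007).

\bibitem{DGT} D.~Diamondstone, N.~Greenberg and D.~Turetsky. Inherent enumerability of strong jump-traceability. \emph{Trans. Amer. Math. Soc.} 367 (2015).

\bibitem{FNS} S.~Figueira, A.~Nies and F.~Stephan. Lowness properties and approximations of the jump. \emph{Ann. Pure Appl. Logic} 152 (2008).

\bibitem{GHN} N.~Greenberg, D.~Hirschfeldt and A.~Nies. Characterizing the strongly jump-traceable sets via randomness. \emph{Adv. Math.} 231 (2012).

\bibitem{GMNT} N.~Greenberg, J.~S.~Miller, A.~Nies and D.~Turetsky. Martin-L\"of reducibility and cost functions. \emph{Israel J. Math.} (2024). arXiv:1707.00258.

\bibitem{GN} N.~Greenberg and A.~Nies. Benign cost functions and lowness properties. \emph{J. Symb. Log.} 76 (2011).

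\bibitem{GNT} N.~Greenberg, A.~Nies and D.~Turetsky. Characterising SJT reducibility. \emph{J. Symb. Log.} (2026). Numbering follows arXiv:2602.23572.

\bibitem{HNS} D.~Hirschfeldt, A.~Nies and F.~Stephan. Using random sets as oracles. \emph{J. Lond. Math. Soc.} 75 (2007).

\bibitem{KMS} B.~Kjos-Hanssen, J.~S.~Miller and R.~Solomon. Lowness notions, measure and domination. \emph{J. Lond. Math. Soc.} 85 (2012).

\bibitem{KN} A.~Ku\v{c}era and A.~Nies. Demuth randomness and computational complexity. \emph{Ann. Pure Appl. Logic} 162 (2011).

\bibitem{Ng} K.~M.~Ng. \emph{Computability, traceability and beyond}. PhD thesis, Victoria University of Wellington, 2009.

\bibitem{Nies05} A.~Nies. Lowness properties and randomness. \emph{Adv. Math.} 197 (2005).

\bibitem{Nies06} A.~Nies. Reals which compute little. In \emph{Logic Colloquium '02}, Lecture Notes in Logic 27, 2006.

\bibitem{NiesBook} A.~Nies. \emph{Computability and Randomness}. Oxford University Press, 2009.

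\bibitem{Nies12} A.~Nies. Computably enumerable sets below random sets. \emph{Ann. Pure Appl. Logic} 163 (2012).

\bibitem{PR} D.~Posner and R.~Robinson. Degrees joining to $\mathbf{0}'$. \emph{J. Symb. Log.} 46 (1981).

\end{thebibliography}

\end{document}
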